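\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DTW}{\mathsf{DTW}}
\newcommand{\Lookup}{\mathsf{Lookup}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\LLW}{\mathsf{LeftLinearWave}}
\newcommand{\RLW}{\mathsf{RightLinearWave}}
\newcommand{\para}[1]{\subparagraph*{#1}}

\title{A Simple Algorithm for Dynamic Time Warping on Run-Length Encoded Strings}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Pattern matching}
\keywords{Dynamic time warping, run-length encoding, amortized analysis}
\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
Boneh, Golan, Mozes, and Weimann proved that the exact Dynamic Time Warping distance of two strings with $n$ and $m$ runs can be computed in $\tilde O(nm)$ time. We give a short, self-contained proof of their theorem, with running time $O(nm\log(n+m))$ for arbitrary nonnegative costs. The algorithm uses a single balanced tree whose leaves each hold three or four lines, and the analysis counts these lines.
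\end{abstract}

\section{Introduction}\label{sec:intro}

Dynamic Time Warping (DTW)~\cite{Vintsyuk} compares two sequences that may describe the same signal at different speeds. A \emph{time-warp} of a string is obtained by replacing each letter with one or more copies of itself.

\begin{definition}[Dynamic Time Warping]
Let $S$ and $T$ be nonempty strings over $\Sigma$, and let $\delta:\Sigma^2\to\R_{\ge0}$. Then $\DTW(S,T)$ is the minimum of $\sum_i\delta(S'[i],T'[i])$ over all pairs of equally long time-warps $S'$ of $S$ and $T'$ of $T$.
\end{definition}

A \emph{run} is a maximal substring of equal letters, and the \emph{run-length encoding} of a string lists the letter and the length of each run. Throughout, $S$ has length $N$ and $n$ runs, $T$ has length $M$ and $m$ runs, and both are given in this encoding. We want a running time that depends only on $n$ and $m$.

\para{Prior work on DTW.}
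The textbook algorithm~\cite{Vintsyuk} fills a table $D$ in $O(NM)$ time. It sets $D(0,0)=0$, sets the rest of row $0$ and column $0$ to $\infty$, and computes
\begin{equation}\label{eq:dtw}
D(x,y)=\delta(S[x],T[y])+\min\{D(x-1,y-1),\;D(x-1,y),\;D(x,y-1)\}.
\end{equation}
The answer is $\DTW(S,T)=D(N,M)$. The Strong Exponential Time Hypothesis rules out strongly subquadratic algorithms~\cite{ABW,BK}, and hence also $O((nm)^{1-\varepsilon})$ time for encoded strings.

For encoded strings, Froese et al.~\cite{Froese} obtained $O(n^2m+nm^2)$ time, and Xi and Kuszmaul~\cite{XK} obtained a $(1+\varepsilon)$-approximation in $\tilde O(nm)$ time for fixed $\varepsilon$. Boneh, Golan, Mozes, and Weimann~\cite{BGMW} then gave an exact $\tilde O(nm)$ time algorithm. As far as we know, theirs is the only proof of this bound. Its data structure classifies the breakpoints of a piecewise linear function as active or passive, groups the segments into mega-segments, and keeps pending rays that are flushed on demand. This takes several synchronized search trees and a recursive Add-min structure, whose updates are bounded by $O(\log^4(nm))$.\footnote{Our descriptions of~\cite{BGMW} refer to its arXiv version of February 2023.}

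\para{Prior work on edit distance.}
Clifford et al.~\cite{Clifford} compute the unit-cost edit distance of encoded strings in $O(nm\log(nm))$ time. They divide the table into blocks, one for each pair of runs, and store the values along block borders as piecewise linear functions in balanced trees. Both~\cite{BGMW} and this paper follow that plan.

\para{Our result and techniques.}
We give a simpler proof of the theorem of~\cite{BGMW}. It makes no assumption on the alphabet or on $\delta\ge0$, and it matches the running time known for edit distance. We keep the reduction of~\cite{BGMW} to $O(nm)$ operations on an array $A$, and reprove it in \cref{sec:reduction}. Below, $[i\ldots j]$ is an interval of integers and a \emph{line} is a function $x\mapsto gx+\beta$.

\begin{definition}[Range Operations~\cite{BGMW}]\label{def:ops}
The query $\Lookup(x)$ returns $A[x]$. Each of the following updates changes $A[x]$ simultaneously for all $x\in[i\ldots j]$.
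\begin{itemize}
\item $\Add(i,j,f)$, for a line $f$, changes it to $A[x]+f(x)$.\footnote{This covers both $\mathsf{AddConst}$ and $\mathsf{AddGradient}$ of~\cite{BGMW}.}
\item $\LLW(i,j,\alpha)$ changes it to $\min_{t\in[i\ldots x]}\big(A[t]+(x-t)\alpha\big)$.
\item $\RLW(i,j,\alpha)$ changes it to $\min_{t\in[x\ldots j]}\big(A[t]+(t-x)\alpha\big)$.
\end{itemize}
\end{definition}

The difficulty lies in supporting these operations, and this is the part that we replace. In \cref{sec:ds} we prove the following.

\begin{theorem}\label{thm:ds}
Starting from an all-zero array of any length, an online sequence of $s\ge2$ range operations can be performed deterministically in $O(s\log s)$ time and $O(s)$ space.
\end{theorem}

Think of $A$ as a sawtooth. One wave can flatten the rising side of every tooth a little, and this can be repeated many times, so such changes have to be lazy. We cut $A$ into \emph{pieces}, each of which is the minimum of three or four lines. A left wave shoots a ray of slope $\alpha$ from the left end of every piece. If the ray does not pass below the right end, its only effect is to rotate the first line of the piece. An ordinary lazy tag does this for many pieces at once. Otherwise, we delete the pieces that the ray passes under, and hand the ray to the piece in which it stops. If that piece now has five lines, we split it into two pieces of three lines. A deletion frees at least three lines, while the ray and the split cost one line each. So the number of stored lines drops, and this pays for the work.

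The distinction between rays that do and do not pass below the far end of a concave stretch is due to~\cite{BGMW}, where they are called long and short rays. Those stretches are maximal, and can be arbitrarily complicated. Our contribution is to use stretches of constant size, with the counting argument above. A ray can then be stored as one more line of a piece, so no pending rays, flushing, or auxiliary structures are needed. Composing lazy tags is folklore. Paying for the updates that no tag can express with a potential is in the spirit of segment tree beats~\cite{beats}, and splitting an overfull piece mimics $(a,b)$-trees~\cite{HM}.

As in~\cite{BGMW}, evaluating $\delta$, arithmetic, comparisons, and rounding to an integer take constant time.

\section{DTW via Range Operations}\label{sec:reduction}

\para{Blocks in the table.}
A run $S[x_1\ldots x_2]$ and a run $T[y_1\ldots y_2]$ define the \emph{block} of cells $[x_1\ldots x_2]\times[y_1\ldots y_2]$. All its cells have the same \emph{cost} $c=\delta(S[x_1],T[y_1])$.

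To keep all numbers finite, we replace $\infty$ in row $0$ and column $0$ by $K=(N+M)c_{\max}$, where $c_{\max}$ is the largest cost of a block. This does not change $D(N,M)$. Indeed, unrolling \eqref{eq:dtw} expresses $D(N,M)$ as a minimum over paths that start in row $0$ or column $0$. Those starting at $(0,0)$ contribute at most $K$, and the others contribute at least $K$.

\begin{lemma}\label{lem:drop}
Let $(x,y)$ be a cell of the block $[x_1\ldots x_2]\times[y_1\ldots y_2]$. If $y>y_1$, then the term $D(x-1,y)$ can be omitted from \eqref{eq:dtw}. If $x>x_1$, then the term $D(x,y-1)$ can be omitted. If both hold, both terms can be omitted.
\end{lemma}
\begin{proof}
We show that these terms are at least $D(x-1,y-1)$. By symmetry, it suffices to prove that $T[y-1]=T[y]$ implies $D(x,y-1)\le D(x,y)$ for every $x\ge0$. For $x=0$, both sides equal $K$. For $x>0$, let $c=\delta(S[x],T[y])$. By induction on $x$,
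\[
D(x,y)=\min\{c+D(x-1,y-1),\;c+D(x,y-1)\}.
\]
The first term is at least $D(x,y-1)$ by \eqref{eq:dtw} at $(x,y-1)$, and so is the second since $c\ge0$.
\end{proof}

\para{Frontiers in the table.}
We process the blocks in row-major order, and regard row $0$ and column $0$ as processed from the start. Thus every cell above or to the left of a processed cell is processed. \emph{Diagonal} $d$ consists of the cells with $y-x=d$, and its processed cells form a prefix of it. The \emph{frontier} is the array $F[-N\ldots M]$ in which $F[d]$ is the value of $D$ at the last processed cell of diagonal $d$.

\begin{lemma}\label{lem:block}
When a block is processed, the frontier can be updated by $O(1)$ range operations.
\end{lemma}

We first derive the main theorem from this lemma and \cref{thm:ds}.

\begin{theorem}\label{thm:main}
Given the run-length encodings of strings $S$ and $T$ with $n$ and $m$ runs, $\DTW(S,T)$ can be computed deterministically in $O(nm\log(n+m))$ time.
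\end{theorem}
\begin{proof}
Initially $F[0]=0$ and all other entries equal $K$, which takes two $\Add$ operations. We apply \cref{lem:block} to each of the $nm$ blocks and return $F[M-N]=D(N,M)$. The coordinates of the blocks are prefix sums of the run lengths. There are $O(nm)$ range operations in total, so \cref{thm:ds} gives the bound.
\end{proof}

We now prove \cref{lem:block}. Let $B=[x_1\ldots x_2]\times[y_1\ldots y_2]$ be the next block and let $c$ be its cost. It meets the diagonals from $a=y_1-x_2$ to $b=y_2-x_1$, and its top-left cell lies on diagonal $z=y_1-x_1$. For $d\in[a\ldots b]$, let $(x,y)$ be the first cell of $B$ on diagonal $d$. Then $F[d]=D(x-1,y-1)$, and we define $G[d]=D(x,y)-c$.

\para{Phase I: entering the block.}
The cells $(x_1,y_1-1)$ and $(x_1-1,y_1)$ are processed, and are the last such cells on their diagonals because $(x_1,y_1)$ is not. So \eqref{eq:dtw} and \cref{lem:drop} give
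\[
G[d]=\begin{cases}
\min\{F[z-1],F[z],F[z+1]\} & \text{if } d=z,\\
\min\{F[d],\,G[d-1]+c\} & \text{if } z<d\le b,\\
\min\{F[d],\,G[d+1]+c\} & \text{if } a\le d<z.
\end{cases}
\]
We set $F[z]$ to $G[z]$ with three lookups and one $\Add$. Unrolling the other two cases shows that $\LLW(z,b,c)$ and $\RLW(a,z,c)$ then turn $F[a\ldots b]$ into $G$.

\para{Phase II: crossing the block.}
By \cref{lem:drop}, each diagonal step inside $B$ increases $D$ by exactly $c$. The new frontier value is therefore $G[d]+c\cdot\nu(d)$, where
\[
\nu(d)=\min\{d-a+1,\;b-d+1,\;x_2-x_1+1,\;y_2-y_1+1\}
\]
is the number of cells of $B$ on diagonal $d$. The range $[a\ldots b]$ splits into at most three intervals on which $\nu$ is a line, so three $\Add$ operations finish the update. This proves \cref{lem:block}.

\section{Implementing the Range Operations}\label{sec:ds}

It remains to prove \cref{thm:ds}. We extend $A$ by a dummy zero entry at each end, so that $A[i-1]$ and $A[j+1]$ exist for every update on $[i\ldots j]$.

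\subsection{Pieces}

\begin{definition}[Piece]\label{def:piece}
A \emph{piece} is an interval $[p\ldots q]$ with $p<q$, together with a list of $k\in\{3,4\}$ lines $\ell_1,\ldots,\ell_k$, not necessarily distinct, such that
\[
A[x]=\min\{\ell_1(x),\ldots,\ell_k(x)\}\ \text{ for all } x\in[p\ldots q],\qquad \ell_1(p)=A[p],\qquad \ell_k(q)=A[q].
\]
Its \emph{chord slope} is $(\ell_k(q)-\ell_1(p))/(q-p)$.
\end{definition}

We represent $A$ by a sequence of pieces that covers it, with each piece starting at the index where the previous one ends. Initially there is one piece, with three copies of the zero line. Note that $A$ is concave on every piece. New pieces are built as follows.

\begin{lemma}\label{lem:pack}
Let $p<q$, and suppose that on $[p\ldots q]$ the array is the minimum of $k\le5$ given lines. In $O(1)$ time we can represent $A[p\ldots q]$ by one piece with $\max(k,3)$ lines if $k\le4$, and by one or two pieces with at most six lines in total if $k=5$.
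\end{lemma}
\begin{proof}
Let $k\le4$. Choose a line attaining the minimum at $p$ and a line attaining it at $q$. If they differ, list them first and last, and pad the middle of the list with a copy if needed. If they are the same line $\ell$, then no given line is below $\ell$ at $p$ or at $q$, hence none is below it in between, and we use $\max(k,3)$ copies of $\ell$.

Let $k=5$, and number the lines by nonincreasing slope. Look for an index $x\in[p\ldots q]$ at which $\ell_3$ attains the minimum. This amounts to solving four linear inequalities in $x$ and rounding. If there is no such index, discard $\ell_3$ and use the case $k=4$. Otherwise, the order of the slopes implies that $\ell_4,\ell_5\ge\ell_3$ to the left of $x$, and that $\ell_1,\ell_2\ge\ell_3$ to its right. Use the case $k=3$ on $[p\ldots x]$ with $\ell_1,\ell_2,\ell_3$ and on $[x\ldots q]$ with $\ell_3,\ell_4,\ell_5$, omitting an interval that is a single index.
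\end{proof}

\subsection{The Data Structure}

A \emph{tag} is a triple $(f,u,v)$, where $f$ is a line, $u\in\R\cup\{\infty\}$, and $v\in\R\cup\{-\infty\}$. To apply it to a piece $[p\ldots q]$, first add $f$ to all lines of the piece. Then replace the slope $\lambda$ of the first line by $\min(\lambda,u)$, keeping its value at $p$. Finally, replace the slope $\rho$ of the last line by $\max(\rho,v)$, keeping its value at $q$.

\begin{lemma}\label{lem:tree}
A sequence of $O(s)$ pieces can be stored in $O(s)$ space so that each of the following takes $O(\log s)$ time:
\begin{itemize}
\item retrieving a piece by its position, inserting a piece, or deleting a piece;
\item applying a tag to all pieces inside $[i\ldots j]$;
\item finding the leftmost or rightmost piece inside $[i\ldots j]$ whose chord slope is larger (or smaller) than a given number.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g'$ be the slope of $f'$. Applying $(f,u,v)$ and then $(f',u',v')$ is the same as applying
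\[
\big(f+f',\;\min(u+g',u'),\;\max(v+g',v')\big).
\]
Moreover, applying $(f',u',v')$ increases every chord slope by exactly $g'$. These two facts are all that standard lazy propagation needs.

Explicitly, keep the pieces in the leaves of an AVL tree, ordered by left endpoint. Every node holds a tag that is still to be applied to its subtree, and the minimum and maximum chord slope in the subtree, with that tag taken into account. By the two facts, a node can absorb a new tag in $O(1)$ time. We pass the tag of a node to its children before descending through it or rotating it, and recompute minima and maxima on the way up. The pieces inside $[i\ldots j]$ form $O(\log s)$ subtrees. To apply a tag, we give it to their roots. To search, we descend into the first (or last) of them whose maximum (or minimum) qualifies.
\end{proof}

\subsection{Implementing the Operations}

\para{$\Lookup(x)$.}
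Retrieve a piece containing $x$ and return the minimum of its lines at $x$.

\para{Isolating a range.}
Every update on $[i\ldots j]$ begins by making $i-1$, $i$, $j$, and $j+1$ endpoints of pieces. If one of them is interior to a piece, we cut that piece in two and apply \cref{lem:pack} to each part with the same lines. We note the values at these four indices and delete the pieces $[i-1\ldots i]$ and $[j\ldots j+1]$. The update itself, described below, acts only on the \emph{inner} pieces, those inside $[i\ldots j]$. Afterwards we look up the new $A[i]$ and $A[j]$ and reinsert the two deleted pieces, each with three copies of the line through its two values. (If $i=j$, there are no inner pieces and we compute the new $A[i]$ directly.) All of this takes $O(1)$ tree operations and increases the number of stored lines by at most $16$, four for each cut.

\para{$\Add(i,j,f)$.}
Apply the tag $(f,\infty,-\infty)$ to the inner pieces.

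\para{$\LLW(i,j,\alpha)$.}
For $t\in[i\ldots j]$, let $r_t(x)=A[t]+(x-t)\alpha$ be the \emph{ray} from $t$. We have to replace $A[i\ldots j]$ by
\[
W[x]=\min_{t\in[i\ldots x]}r_t(x).
\]
An inner piece $[p\ldots q]$ is \emph{steep} if its chord slope exceeds $\alpha$, that is, if $r_p(q)<A[q]$. As long as there is a steep piece, we perform the following \emph{round}.
\begin{enumerate}
\item Let $p$ be the left endpoint of the leftmost steep piece, and let $r=r_p$. Starting with this piece, delete consecutive inner pieces as long as $r$ is strictly below $A$ at their right endpoint. Let $q$ be the right endpoint of the last deleted piece.
\item If $q=j$, insert the piece $[p\ldots j]$ with three copies of $r$.
\item Otherwise, the next piece $[q\ldots q']$ has $r(q')\ge A[q']$. Replace it by the result of \cref{lem:pack} on $[p\ldots q']$, using $r$ and those lines of $[q\ldots q']$ whose slope is less than $\alpha$.
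\end{enumerate}
When no steep piece remains, we apply the tag $(0,\alpha,-\infty)$ to the inner pieces.

\begin{lemma}\label{lem:round}
After a round, the inner pieces represent an array with the same $W$ as before.
\end{lemma}
\begin{proof}
We claim that the round replaces $A$ by $\min(A,r)$ on the rebuilt interval. On each piece deleted in step~1 we have $r\le A$ at both endpoints, and hence everywhere by concavity. So $\min(A,r)=r$ on $[p\ldots q]$, which settles step~2. In step~3, every line $\ell$ of $[q\ldots q']$ satisfies $\ell(q)\ge A[q]>r(q)$. If its slope is at least $\alpha$, then $\ell>r$ on $[q\ldots q']$, so discarding it does not affect the minimum there. If its slope is less than $\alpha$, then $\ell>r$ on $[p\ldots q]$, so keeping it does not affect the minimum there. This proves the claim. The values $A[p]$ and (in step~3) $A[q']$ do not change, so the other inner pieces remain valid.

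Now suppose that $A[t]$ was lowered, so $t>p$. The old ray from $t$ was above $r_p$, and the new one equals $r_p$. Every minimum $W[x]$ that includes $r_t$ also includes $r_p$, so $W$ is unchanged.
\end{proof}

\begin{lemma}\label{lem:tag}
If no inner piece is steep, then after the tag $(0,\alpha,-\infty)$ is applied, the inner pieces represent $W$.
\end{lemma}
\begin{proof}
We go through the inner pieces $[p\ldots q]$ from left to right, maintaining that $W[p]=A[p]$. This holds for $p=i$. Let $x\in[p\ldots q]$. The minimum of $r_t(x)$ over $t\in[i\ldots p]$ is $W[p]+(x-p)\alpha=r_p(x)$. On $[p\ldots x]$, the function $t\mapsto A[t]+(x-t)\alpha$ is concave, so its minimum is attained at $t=p$ or $t=x$. Hence
\[
W[x]=\min\{r_p(x),A[x]\}\qquad\text{for all } x\in[p\ldots q].
\]
The piece is not steep, so $W[q]=A[q]$, and the induction continues.

The first line $\ell_1$ and the ray $r_p$ both pass through $(p,A[p])$. On $[p\ldots q]$, their minimum is therefore the one with the smaller slope, and this is the line that the tag substitutes for $\ell_1$. The other lines are unchanged. Thus the minimum of the lines is now $W$, and it is attained by the first line at $p$ and by the last line at $q$.
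\end{proof}

\para{Handling $\RLW$.}
\Cref{def:piece,lem:tree} are symmetric under the reflection $x\mapsto-x$, which negates slopes and exchanges first and last lines. So we run the mirror image of the procedure above. A piece is steep if its chord slope is less than $-\alpha$, rounds proceed from right to left, and the final tag is $(0,\infty,-\alpha)$.

\para{Complexity.}
Let $\Phi$ be the total number of lines in all pieces, counting repetitions. Initially $\Phi=3$. Isolating a range increases it by at most $16$, and tags do not change it. Consider a round that deletes $e\ge1$ pieces in step~1. It uses $O(e)$ tree operations, and the deleted pieces hold at least $3e$ lines.
\begin{itemize}
\item In step~3, a piece with $k\in\{3,4\}$ lines is replaced by pieces built from at most $k+1$ lines. By \cref{lem:pack}, these hold at most $k+2$ lines. So $\Phi$ drops by at least $3e-2\ge e$.
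\item In step~2, three lines are inserted, so $\Phi$ drops by at least $3e-3\ge e-1$. This happens at most once per wave: the new piece is not steep, and neither is any inner piece before it.
\end{itemize}
Consequently, over $s$ operations we always have $\Phi=O(s)$, and the sum of $e$ over all rounds is at most $3+16s+s$. Outside the rounds, each range operation uses $O(1)$ tree operations. In total we perform $O(s)$ operations on a tree with $O(s)$ leaves, and \cref{lem:tree} completes the proof of \cref{thm:ds}.

\end{document}
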